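\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\diag}{\operatorname{diag}}

\title{Incentive Contracts and Peer Effects:\\ A Proof by a Difference of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claveria-Mayol, Mil\'an and Oviedo-D\'avila characterize the optimal linear contract for a team of risk-averse workers whose effort costs are linked by a directed network. I give a shorter proof of their theorem under the same assumptions. When effort is measured from the level a worker would choose without a bonus, her cost is a difference of two squares. This scalar identity replaces the matrix calculus of the existing proofs. It gives a single upper bound on profits that covers all contracts, including those that leave workers idle or pay them rents, and the theorem is the case of equality. The same identity yields the authors' rules for modular production and wage benchmarking, and shows that their second spectral assumption is necessary.
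\end{abstract}

\noindent\textbf{JEL Codes:} D21, D23, D85, D86

\section{Introduction}

People work harder when those around them do \citep{mas2009}. A bonus paid to one employee therefore reaches her colleagues, then their colleagues, and a firm that sets pay should take the whole chain into account. \citet{cmo}, henceforth CMO, solve this problem for linear contracts on an arbitrary peer network. Their main theorem (their Proposition~1) says that optimal performance pay is
\[
\al^*=\big[(1+r\sigma^2)\m I-(\lambda\m{GC})'(\lambda\m{GC})\big]^{-1}\m C'\m 1,
\qquad \m C=(\m I-\lambda\m G)^{-1}.
\]
Here $\m G$ is the network, $\lambda$ is the strength of peer effects and $r\sigma^2$ is the price of risk. The vector $\m C'\m 1$ lists Bonacich centralities, and $(\lambda\m{GC})'(\lambda\m{GC})$ records how far two workers influence the same people.

Why does this matrix of \emph{common influence} appear, and why with a minus sign? In the existing proofs it emerges only after profits have been differentiated and the result has been rearranged. This paper starts from the observation that it is already present in the cost function of a single worker. If worker $i$ exerts effort $e_i$ and receives peer input $p_i=\lambda\sum_jg_{ij}e_j$, her cost is
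\[
\tfrac12e_i^2-e_ip_i=\tfrac12(e_i-p_i)^2-\tfrac12p_i^2 .
\]
She controls only the first square, and a positive bonus rate $\alpha_i$ leads her to set $e_i-p_i=\alpha_i$. The second square is a saving that the firm collects through her salary. The sum of these savings is the common-influence term.

The first result (Proposition~\ref{p:main}) is the theorem of CMO, proved from this identity. The proof takes no derivatives and rearranges no matrix products. It does not begin by reducing the firm's problem to interior efforts or binding participation constraints, because one inequality covers every contract and every equilibrium.

Second, I apply the argument to the two generalizations in CMO, modular production (Proposition~\ref{p:mod}) and wage benchmarking (Proposition~\ref{p:wb}). The first reweights output and the second reweights the wage bill. All three incentive rules are due to CMO. The contribution here is their proof.

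\bigskip
\noindent\textbf{Related Literature -} The model joins moral hazard in teams \citep{holmstrom1982} and the linear contracts of \citet{hm1987} to the network game of \citet{ballester2006}. The theorem has two precursors: \citet{milan2024}, with joint output, and \citet{claveria2024}, with individual outputs.

The closest proofs are those of CMO and \citet{claveria2024}, and I know of none simpler. CMO first argue that contracts with idle workers can be replaced and that participation constraints bind. They then differentiate a quadratic form with a nonsymmetric matrix. A chain of resolvent identities turns the resulting matrix $\m C'(\m I-\lambda(\m G+\m G'))\m C$ into $\m I-(\lambda\m{GC})'(\lambda\m{GC})$, and a check of the Hessian and of positivity ends the proof. \citet{claveria2024} differentiates one coordinate at a time, regroups the resulting sums of walk counts, and converts the system to matrix form. Both proofs are elementary. The one given here dispenses with the preliminary reductions, the differentiation and the rearrangement. It keeps CMO's use of the spectral assumptions to obtain positivity and definiteness.

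The ingredients have antecedents. Equilibrium payoffs in a linear-quadratic game are known to equal $\frac12e_i^2$ \citep[see][Example~1]{ggg2020}, and \citet{claveria2024} uses this to compute salaries. At an interior equilibrium the identity above is a rearrangement of that fact, and its sum over workers is equivalent to CMO's matrix identity. The idea of pricing effort by half its squared distance from a best reply is familiar from work on contractible effort in networks \citep{belhaj2018,belhaj2019}. What shortens the proof is to use the identity first, worker by worker, and at every effort profile. \citet{dgs2024} and \citet{alvarez2025} study contracts with spillovers in production, to which the argument does not directly apply.

\medskip
\noindent\textbf{Roadmap -} Section~\ref{s:model} sets out the model and the main theorem. Sections~\ref{s:mod} and~\ref{s:wb} treat modular production and wage benchmarking, and Section~\ref{s:end} concludes. The Appendix contains the proofs. That of the main theorem, in Appendix~\ref{a:main}, needs only the definitions.

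\section{The Model}\label{s:model}

\subsection{Basic Setup}

The model is that of CMO. Workers $i\in N=\{1,\dots,n\}$ choose efforts $e_i\ge0$. Output is $X=Y(\m e)+\varepsilon$, where $Y(\m e)=\m 1'\m e$ and $\varepsilon\sim\mathcal N(0,\sigma^2)$. A risk-neutral firm pays worker $i$ the wage $\beta_i+\alpha_iX$, and the contract $(\al,\be)\in\mathbb R^n\times\mathbb R^n$ is unrestricted in sign. The cost of effort is
\[
\psi_i(\m e)=\tfrac12e_i^2-\lambda e_i\sum_{j}g_{ij}e_j ,
\]
with $\lambda\ge0$, $g_{ij}\ge0$ and $g_{ii}=0$. The network $\m G=(g_{ij})$ may be weighted and directed.

Workers have constant absolute risk aversion $r$. Write $\tau:=r\sigma^2\ge0$. Each worker maximizes her certainty equivalent
\[
\CE_i=\beta_i+\alpha_iY(\m e)-\psi_i(\m e)-\tfrac{\tau}{2}\alpha_i^2 .
\]
An \emph{outcome} is a triple $(\al,\be,\m e)$ in which $\m e$ is a pure Nash equilibrium under the contract (IC) and $\CE_i\ge0$ for all $i$ (IR). The firm looks for the outcome with the largest expected profit,
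\begin{equation}\label{e:profit}
\Pi=Y(\m e)-\sum_i\big(\beta_i+\alpha_iY(\m e)\big)
   =Y(\m e)-\sum_i\Big(\psi_i(\m e)+\tfrac\tau2\alpha_i^2+\CE_i\Big).
\end{equation}

Below, $\rho(\cdot)$ is the spectral radius and $\|\cdot\|$ is the Euclidean norm. Inequalities between vectors or matrices are entrywise, and $\gg$ means strict in every entry.

\subsection{Optimal Incentive Contracts}

CMO place two bounds on the strength of peer effects.

\begin{assumption}\label{as:1}
$\rho(\lambda\m G)<1$.
\end{assumption}

This allows us to define
\[
\m C:=(\m I-\lambda\m G)^{-1},\qquad \m b:=\m C'\m 1,\qquad
\m B:=\lambda\m{GC},\qquad \m Q:=(1+\tau)\m I-\m B'\m B .
\]

\begin{assumption}\label{as:2}
$\rho(\m B'\m B)<1+\tau$.
\end{assumption}

\begin{proposition}[Optimal Incentives; CMO, Proposition 1]\label{p:main}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold. The firm has exactly one optimal contract, and its incentives are
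\[
\al^*=\m W\m C'\m 1,\qquad \m W:=\m Q^{-1}.
\]
Under this contract the only equilibrium is $\m e^*=\m C\al^*\gg\m 0$, every IR constraint binds, and $\Pi=\frac12\m 1'\m e^*$.
\end{proposition}

To see where the rule comes from, split effort into \emph{peer input} $\m p=\lambda\m{Ge}$, which is what each worker would supply with no bonus of her own, and \emph{excess effort} $\m x=\m e-\m p$. Expected output is $\m b'\m x$ and total effort cost is $\frac12\|\m x\|^2-\frac12\|\m{Bx}\|^2$. Profits therefore fall short of the constant $\frac12\m b'\al^*$ by
\[
\underbrace{\tfrac12(\m x-\al^*)'\m Q(\m x-\al^*)}_{\text{misallocated effort}}
\;+\;\underbrace{\tfrac\tau2\textstyle\sum_i(\alpha_i^2-x_i^2)}_{\text{wasted risk}}
\;+\;\underbrace{\textstyle\sum_i\CE_i}_{\text{rents}} .
\]
The first loss is nonnegative by Assumption~\ref{as:2}, the second by IC and the third by IR. Exactly one contract removes all three.\footnote{The bound holds at every equilibrium of every contract, and the optimal contract has a single equilibrium. The result therefore does not depend on how equilibria are selected.}

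\begin{example}[Common Influence]
In the five-worker example of CMO, workers $1$ and $3$ influence worker $2$, and workers $3$ and $5$ influence worker $4$. Under positive incentives, $p_2=\lambda(\alpha_1+\alpha_3)$, $p_4=\lambda(\alpha_3+\alpha_5)$, and the other peer inputs are zero. Without rents the wage bill is
\[
\tfrac12\al'\m Q\al=\tfrac{1+\tau}{2}\|\al\|^2-\tfrac{\lambda^2}{2}(\alpha_1+\alpha_3)^2-\tfrac{\lambda^2}{2}(\alpha_3+\alpha_5)^2 .
\]
Two workers have common influence when their bonus rates appear in the same square.
\end{example}

CMO impose Assumption~\ref{as:2} to make the firm's problem concave. It is also needed for the problem to have a solution.

\begin{corollary}[Necessity]\label{c:sharp}
If Assumption~\ref{as:1} holds and Assumption~\ref{as:2} fails, profits are unbounded above.
\end{corollary}

\subsubsection{Heterogeneous Workers}

CMO also allow productivities $\theta_i>0$, so that $Y(\m e)=\boldsymbol\theta'\m e$, together with risk aversions $r_i$ and participation constraints $\CE_i\ge U_i$. This case follows by a change of units. Let $\boldsymbol\Theta=\diag(\theta_i)$ and $\m D=\diag(1+r_i\sigma^2/\theta_i^2)$.

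\begin{corollary}[Heterogeneity; CMO]\label{c:het}
If Assumption~\ref{as:1} holds and $\rho(\m D^{-1}\m B'\m B)<1$, the unique optimal incentives are $\boldsymbol\Theta^{-1}(\m D-\m B'\m B)^{-1}\m C'\boldsymbol\theta$.
\end{corollary}

The spectral condition is CMO's Assumption~$2'$, written for a similar matrix.

\subsubsection{Negative Spillovers}

When $\lambda<0$, an idle worker can have positive excess effort with no bonus, so the second loss above can be negative. CMO show that their rule survives if spillovers are weak, by comparing the firm with its subnetworks. The bound on profits makes their comparison immediate.

\begin{corollary}[Weak Negative Spillovers; CMO]\label{c:neg}
Fix $\m G$ and $\tau$. The conclusions of Proposition~\ref{p:main} hold for all $\lambda<0$ close enough to zero.
\end{corollary}

\section{Modular Production}\label{s:mod}

Now partition the workers into $K$ modules, with $K\times n$ membership matrix $\m M$, and let the weakest module determine output: $Y(\m e)=\min_k(\m{Me})_k$. A contract may have many equilibria, and the firm selects among them. Call an outcome \emph{balanced} if all modules supply the same total effort. Define
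\[
\m H:=(\m{MC})\m W(\m{MC})',\qquad
\hat e:=\frac1{\m 1'\m H^{-1}\m 1},\qquad
\bnu:=\hat e\,\m H^{-1}\m 1 .
\]
The matrix $\m H$ is positive definite, because $\m W$ is and $\m{MC}$ has full row rank. CMO derive their rule for balanced outcomes, in the case where it prescribes nonnegative incentives.

\begin{proposition}[Modular Production; CMO, Proposition 4]\label{p:mod}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, and suppose that
\[
\al^\circ:=\m W\m C'\m M'\bnu\ \ge\ \m 0 .
\]
Then incentives $\al^\circ$ maximize profits among balanced outcomes, and the maximum is $\hat e/2$. Every maximizer has $\m e=\m C\al^\circ$ and, if $\tau>0$, also $\al=\al^\circ$. If $\bnu\ge\m 0$, the same conclusions hold among all outcomes.
\end{proposition}

The weights $\bnu$ sum to one, so at a balanced outcome the smallest module total equals the weighted average $\bnu'\m{Me}$. This returns the firm to a linear technology. The weights are chosen so that the optimum for that technology is itself balanced.

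\section{Wage Benchmarking}\label{s:wb}

Return to $Y(\m e)=\m 1'\m e$, and partition the workers into $K$ groups of sizes $n_k$, with membership matrix $\m T$. Members of a group must receive the same contract, so $\al=\m T'\hat\al$ and $\be=\m T'\hat\be$. With $\bar n:=\max_kn_k$, CMO's Assumption 2-WB reads as follows.

\begin{assumption}\label{as:3}
$\bar n\,\rho(\m B'\m B)<1+\tau$.
\end{assumption}

Let $\Delta:=\{\bmu\ge\m 0:\ \sum_{i\in k}\mu_i=n_k\text{ for every group }k\}$. For $\bmu\in\Delta$, put
\[
\m Q_{\bmu}:=(1+\tau)\m I-\m B'\diag(\bmu)\m B,\quad
\m W_{\bmu}:=(\m T\m Q_{\bmu}\m T')^{-1},\quad
V(\bmu):=\tfrac12(\m{Tb})'\m W_{\bmu}\m{Tb}.
\]

\begin{proposition}[Wage Benchmarking; CMO, Proposition 5 and Lemma 1]\label{p:wb}
Let Assumptions~\ref{as:1} and~\ref{as:3} hold. There is exactly one optimal contract, and its profit is half of expected output. Every minimizer of $V$ on $\Delta$ is a vector of Lagrange multipliers for the IR constraints, and every vector $\bmu$ of such multipliers lies in $\Delta$ and satisfies
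\[
\hat\al^*=\m W_{\bmu}\m T\m C'\m 1 .
\]
\end{proposition}

Since wages are equal within a group, the wage bill can be computed with any weights in $\Delta$. Each choice of weights gives an upper bound $V(\bmu)$ on profits, and the smallest of these bounds is attained. The difference of squares also shows who earns rents. Members of a group have the same excess effort, so worker $i$ in group $k$ is left with $\frac12(p_i^2-\min_{j\in k}p_j^2)$.

\section{Concluding Remarks}\label{s:end}

The three incentive rules of CMO follow from one property of effort costs: a worker bears half the square of her excess effort and saves half the square of her peer input. Centrality is the output produced by a unit of excess effort, and common influence is the sum of the savings. The argument relies on quadratic costs and on peer effects whose strength does not depend on the contract. It leaves open the case of strong negative spillovers, where the firm must also decide which workers to keep active.

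\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{p:main}}\label{a:main}

By the two assumptions, $\m C=\sum_{q\ge0}(\lambda\m G)^q\ge\m I$ and $\m W=\sum_{q\ge0}(\m B'\m B)^q/(1+\tau)^{q+1}\ge\m I/(1+\tau)$, so $\al^*=\m{Wb}\gg\m 0$. By Assumption~\ref{as:2}, the symmetric matrix $\m Q$ is positive definite.

For any $\m e\ge\m 0$, put $\m p=\lambda\m{Ge}\ge\m 0$ and $\m x=\m e-\m p$. Then
\begin{equation}\label{e:squares}
\m e=\m{Cx},\qquad \m p=\m{Bx},\qquad \psi_i=\tfrac12x_i^2-\tfrac12p_i^2 .
\end{equation}
Worker $i$ takes $p_i$ as given, so she chooses $x_i\ge-p_i$, and her payoff is $-\frac12(x_i-\alpha_i)^2$ plus terms she does not control. Hence $\m e$ is an equilibrium if and only if
\begin{equation}\label{e:br}
x_i=\max\{\alpha_i,-p_i\}\quad\text{for all }i .
\end{equation}
In that case either $x_i=\alpha_i$ or $\alpha_i<x_i\le0$, so $x_i^2\le\alpha_i^2$. By \eqref{e:profit}, \eqref{e:squares} and $\m Q\al^*=\m b$, every outcome therefore satisfies
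\begin{equation}\label{e:bound}
\begin{aligned}
\Pi&\le\m b'\m x-\tfrac{1+\tau}2\|\m x\|^2+\tfrac12\|\m{Bx}\|^2\\
&=\tfrac12\m b'\al^*-\tfrac12(\m x-\al^*)'\m Q(\m x-\al^*)\ \le\ \tfrac12\m b'\al^* .
\end{aligned}
\end{equation}
Equality throughout requires $\CE_i=0$ for all $i$ and $\m x=\al^*\gg\m 0$, and then \eqref{e:br} gives $\al=\al^*$. Conversely, if $\al=\al^*$, then \eqref{e:br} reads $\m x=\al^*$, so $\m e^*=\m C\al^*\gg\m 0$ is the unique equilibrium. Exactly one $\be$ makes every $\CE_i$ zero, and it gives $\Pi=\frac12\m b'\al^*=\frac12\m 1'\m e^*$. \qed

\subsection{Proof of Corollary \ref{c:sharp}}

Let $\m v$ maximize $\|\m{Bv}\|$ over unit vectors, so that $\|\m{Bv}\|^2=\rho(\m B'\m B)\ge1+\tau$. Since $\m B\ge\m 0$, we may replace the entries of $\m v$ by their absolute values and assume $\m v\ge\m 0$. Offer $\al=t\m v$ with $t>0$ and leave no rents. By \eqref{e:br}, the equilibrium has $\m x=t\m v$. The first line of \eqref{e:bound} is then an equality, so $\Pi\ge t\,\m b'\m v$, which tends to infinity with $t$. \qed

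\subsection{Proof of Corollary \ref{c:het}}

Put $a_i=\theta_i\alpha_i$. Condition \eqref{e:br} holds with $a_i$ in place of $\alpha_i$, the risk premium is $\frac12(D_{ii}-1)a_i^2$, and expected output is $(\m C'\boldsymbol\theta)'\m x$. The matrix $\m D-\m B'\m B$ is positive definite, because $\m D^{-1/2}\m B'\m B\m D^{-1/2}$ is symmetric and similar to $\m D^{-1}\m B'\m B$. Its inverse is $\sum_{q\ge0}(\m D^{-1}\m B'\m B)^q\m D^{-1}\ge\m D^{-1}$. The proof in Appendix~\ref{a:main} now applies with $\al$, $\m b$, $\m Q$, $\CE_i$ and $\Pi$ replaced by $\m a$, $\m C'\boldsymbol\theta$, $\m D-\m B'\m B$, $\CE_i-U_i$ and $\Pi+\sum_iU_i$. \qed

\subsection{Proof of Corollary \ref{c:neg}}

For $S\subseteq N$, define $\m b_S$ and $\m Q_S$ from the subnetwork on $S$, and let $V_S=\frac12\m b_S'\m Q_S^{-1}\m b_S$, with $V_\emptyset=0$. At $\lambda=0$ we have $\m Q_S=(1+\tau)\m I$, $V_S=|S|/(2+2\tau)$ and $\m C\al^*\gg\m 0$. So for $\lambda$ near zero, every $\m Q_S$ is defined and positive definite, $V_S<V_N$ for $S\ne N$, and $\m C\al^*\gg\m 0$.

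Condition \eqref{e:br} holds for either sign of $\lambda$. Given an outcome, let $S=\{i:e_i>0\}$. Workers outside $S$ have zero cost, hence nonnegative expected wages, and workers in $S$ have $x_i=\alpha_i$. Applying \eqref{e:bound} to the subnetwork on $S$ gives $\Pi\le V_S$. Thus $\Pi\le V_N$, with equality only if $S=N$, $\al=\al^*$ and there are no rents. The equilibrium $\m C\al^*$ attains this value. It is the only equilibrium under $\al^*$, because the best-reply map is a contraction in the maximum norm once $|\lambda|\max_i\sum_jg_{ij}<1$. \qed

\subsection{Proof of Proposition \ref{p:mod}}

Every equilibrium still has $|x_i|\le|\alpha_i|$. Otherwise worker $i$ could move $x_i$ toward zero by $d=|x_i|-|\alpha_i|>0$, which is feasible because $p_i\ge0$. Output would change by at most $d$, so she would lose at most $|\alpha_i|d$ in pay. By \eqref{e:squares} she would save $\frac12(|x_i|+|\alpha_i|)d$, which is more.

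Since $\m 1'\bnu=1$, we have $Y(\m e)\le\bnu'\m{Me}=(\m C'\m M'\bnu)'\m x$ at every balanced outcome, with equality, and at every outcome if $\bnu\ge\m 0$. For these outcomes \eqref{e:bound} holds with $\m C'\m M'\bnu$ in place of $\m b$. As $\bnu'\m H\bnu=\hat e$, it reads
\[
\Pi\le\tfrac12\hat e-\tfrac12(\m x-\al^\circ)'\m Q(\m x-\al^\circ).
\]

Now offer $\al^\circ$, and let $\m e=\m C\al^\circ\ge\m 0$. This profile is balanced, since $\m{Me}=\m H\bnu=\hat e\m 1$. If worker $i$ changes her effort by $d\in\mathbb R$, output is at most her module's total $\hat e+d$. Because $\alpha_i^\circ\ge0$, her gain is at most
\[
\alpha_i^\circ d-\tfrac12(\alpha_i^\circ+d)^2+\tfrac12(\alpha_i^\circ)^2=-\tfrac12d^2 .
\]
So $\m e$ is an equilibrium, and without rents it yields $\Pi=\hat e/2$.

Any maximizer must have $\m x=\al^\circ$ and, if $\tau>0$, also $|\alpha_i|=x_i$ for all $i$. The case $\alpha_i=-x_i<0$ cannot occur, since lowering $x_i$ to zero would reduce the worker's cost without reducing her pay. \qed

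\subsection{Proof of Proposition \ref{p:wb}}

Let $A$ be the space of vectors that are constant on each group. For $\bmu\in\Delta$, let $F_{\bmu}(\m z)=\m b'\m z-\frac12\m z'\m Q_{\bmu}\m z$. Since $\mu_i\le\bar n$, Assumption~\ref{as:3} makes $\m Q_{\bmu}$ positive definite. Completing the square, $F_{\bmu}$ has the unique maximizer $\m z_{\bmu}=\m T'\m W_{\bmu}\m{Tb}$ on $A$, with value $V(\bmu)=\frac12\m b'\m z_{\bmu}$. Both are continuous in $\bmu$. Because $\m b$ and $\m B$ are nonnegative, taking absolute values of the entries of $\m z$ cannot lower $F_{\bmu}(\m z)$, so $\m z_{\bmu}\ge\m 0$. Then $\m T\m Q_{\bmu}\m z_{\bmu}=\m{Tb}$ gives $(1+\tau)\m T\m z_{\bmu}\ge\m{Tb}\gg\m 0$, and so $\m z_{\bmu}\gg\m 0$.

\medskip
\noindent\emph{Upper bound.} Take any group contract and any equilibrium, whether or not IR holds. Expected wages are constant on groups, so weighting them by $\bmu$ leaves their sum unchanged. By \eqref{e:squares},
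\begin{equation}\label{e:lagr}
\Pi+\sum_i\mu_i\CE_i=\m b'\m x-\tfrac12\sum_i\mu_i\big(x_i^2+\tau\alpha_i^2-p_i^2\big).
\end{equation}
Define $\m z\in A$ by $z_i=\max\{\alpha_i,0\}$. Condition \eqref{e:br} gives $\m x\le\m z$ and $z_i^2\le x_i^2\le\alpha_i^2$, and hence $\m 0\le\m p=\m{Bx}\le\m{Bz}$. Also $\sum_i\mu_iz_i^2=\|\m z\|^2$. Substituting in \eqref{e:lagr},
\begin{equation}\label{e:wb}
\Pi+\sum_i\mu_i\CE_i\le F_{\bmu}(\m z)\le V(\bmu).
\end{equation}
The first inequality is an equality when $\al\ge\m 0$. The second is an equality only when $\m z=\m z_{\bmu}\gg\m 0$, that is, when $\al=\m z_{\bmu}$.

\medskip
\noindent\emph{Attainment.} Let $\bmu$ minimize $V$ on the compact set $\Delta$. Offer $\al=\m z_{\bmu}$, whose unique equilibrium is $\m C\m z_{\bmu}$, with the lowest salaries that satisfy IR. Each group $k$ then contains a worker with no rent. Let $\bet\in\Delta$ put weight $n_k$ on that worker. The equality case of \eqref{e:wb}, with weights $\bet$, gives $\Pi=F_{\bet}(\m z_{\bmu})$.

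The next step is the standard perturbation argument for a minimax equality. For $t\in(0,1]$, let $\bmu_t=(1-t)\bmu+t\bet$ and $\m z_t=\m z_{\bmu_t}$. Since $F$ is affine in the weights,
\[
V(\bmu)\le V(\bmu_t)=(1-t)F_{\bmu}(\m z_t)+tF_{\bet}(\m z_t)\le(1-t)V(\bmu)+tF_{\bet}(\m z_t).
\]
Thus $F_{\bet}(\m z_t)\ge V(\bmu)$, and letting $t\downarrow0$ gives $\Pi\ge V(\bmu)$.

By \eqref{e:wb}, this contract is optimal, its profit is $V(\bmu)=\frac12\m 1'\m C\m z_{\bmu}$, and $\mu_i\CE_i=0$ for all $i$. Any optimal contract has $\al=\m z_{\bmu}$, and therefore the same lowest salaries.

\medskip
\noindent\emph{Multipliers.} The left side of \eqref{e:wb} is the firm's Lagrangian. The optimal contract maximizes it and satisfies complementary slackness, so $\bmu$ is a vector of multipliers. If $\tilde\bmu\ge\m 0$ is any vector of multipliers at the optimum, stationarity in $\hat\be$ says that $\tilde\bmu\in\Delta$. Near the optimum, where $\al\gg\m 0$, the Lagrangian then equals $F_{\tilde\bmu}(\al)$. Its only stationary point on $A$ is $\m z_{\tilde\bmu}$, so $\hat\al^*=\m W_{\tilde\bmu}\m{Tb}$. \qed

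\end{document}
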